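# Chomp with holes is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Chomp is PSPACE-complete on two-dimensional boards with missing squares. Equivalently, poset games are PSPACE-complete in dimension two. We also show that they are PSPACE-complete at height two, the case left open by Grier in 2013. Neither bound can be lowered.

## 1 Introduction

Chomp was introduced by Gale in 1974 [7], after an arithmetical version due to Schuh [12]. Together with Nim, it is the standard example of a *poset game*. Grier [8] proved in 2013 that poset games are PSPACE-complete, by a reduction from Schaefer's Node Kayles [11]. His posets have three levels, and his construction does not bound their dimension. To our knowledge, the two smallest nontrivial cases, two levels and two dimensions, have remained open.

In the poset game on a finite poset, the players take turns choosing an element and removing it along with everything above it. A player who cannot move loses. This is Node Kayles on a transitive digraph. The *height* of a poset is the size of its largest chain. Its *dimension* is the least $d$ such that it embeds in $\mathbb N^d$ with the coordinatewise order.

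In Chomp with Holes, the board is a given set of squares of a grid, including a poisoned square at $(0,0)$. A move picks a square $(a,b)$ of the board and eats every square $(a',b')$ with $a'\ge a$ and $b'\ge b$. Whoever eats the poisoned square loses. These games are exactly the poset games of dimension at most two.

Polynomial-time algorithms are known for series-parallel posets [4], which have dimension at most two, and for some posets of height two [5]. Chomp with few rows has been studied in detail [3, 14]. The survey of Fenner and Rogers [6] discusses these results and the question of height two. Among neighboring games, Arc Kayles [2] and the Ungar games [9] were recently shown to be PSPACE-complete.

We settle both cases. A poset is a *forest* if the elements below any given element form a chain.

**Theorem 1.** *Chomp with Holes is PSPACE-complete. Moreover, the poset game is PSPACE-complete on posets of dimension at most two that become forests when one maximal element is deleted.*

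**Theorem 2.** *The poset game is PSPACE-complete on posets of height two.*

Posets of dimension one are chains, posets of height one are antichains, and forests are solvable in polynomial time. So all three restrictions are tight.

Grier writes an arbitrary graph into the order relation, and uses a third level to punish moves that break the simulation. Neither tool is directly available here. Our starting point is instead Bonnet's proof for Arc Kayles [2]. There, removing one special vertex leaves a position that can be solved exactly, and the threat of this removal keeps both players honest.

**Proof outline.** In both reductions, we add a single maximal element $\tau$ to an exactly solvable poset. Any move below $\tau$ removes $\tau$ and returns to the solvable game. Such a move is therefore sensible only if it wins that game.

For Theorem 1, the solvable poset is a forest. It contains a long trunk with short branches, which we read as a program made of decrements and exclusive ors. Some leaves are not below $\tau$, and they serve as the input bits of the program. We arrange that cutting the trunk wins exactly when the program rejects. The players must then remove leaves while keeping the input accepted, and this game is PSPACE-hard. For Theorem 2, the solvable poset is governed by two parities, and the elements below $\tau$ watch the clauses of a formula.

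**Open questions.** Our boards do have holes. The positions reachable from a full rectangle are Young diagrams, and we do not settle their complexity. We also leave open Chomp on graphs, and posets in which the height and the dimension are both two.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. A position is an $\mathcal N$-position if the player to move wins, and a $\mathcal P$-position otherwise. A poset game lasts at most as many moves as there are elements, so the problems above are in PSPACE.

### 2.1 Sprague–Grundy values

The *value* of a position is the least nonnegative integer that is not the value of a position reachable in one move. We write $\oplus$ for bitwise exclusive or. The following facts are classical [1].

**Lemma 3.**

1. *A position is a $\mathcal P$-position if and only if its value is $0$.*
2. *The value of a disjoint union is the $\oplus$ of the values of its parts.*
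3. *Adding a new least element increases the value by one.*

The third item is the rule for Hackenbush trees. It follows by induction: playing the new element gives value $0$, and the values of all other moves increase by one. In particular, a chain with $c$ elements has value $c$.

### 2.2 Two games on formulas

It is PSPACE-hard to evaluate a formula $\exists x_1\forall x_2\cdots\exists x_n\,\varphi$, where $n$ is odd and $\varphi$ is in conjunctive normal form [13].

In Pos CNF [11], we are given a conjunction of nonempty clauses without negations, and a starting player. The players True and False alternately claim variables. False wins if he claims all the variables of some clause, and True wins otherwise. Deciding the winner is PSPACE-hard even when every clause has at most six variables [10]. Passing never helps in this game (see [2, Section 2.2]), so adding an unused variable does not change the winner.

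## 3 Hardness in dimension two

### 3.1 A game of alternating sums

An instance of Alternating Sum consists of integers $w_1,\dots,w_k$ and a finite set $A$ of integers containing $0$, all written in unary. For $R=\{i_1<i_2<\dots\}\subseteq[k]$, let
$$\operatorname{alt}(R)=w_{i_1}-w_{i_2}+w_{i_3}-\cdots .$$
Call $R$ *allowed* if $\operatorname{alt}(R)\in A$. The game starts from $R=\emptyset$. A move adds one new index to $R$, and the resulting set must be allowed. A player who cannot move loses.

**Lemma 4.** *Alternating Sum is PSPACE-hard.*

*Proof.* We adapt the usual reduction to Geography [11]. Take a formula $\exists x_1\forall x_2\cdots\exists x_n\,\varphi$ with $n$ odd and $m$ clauses, and let $k=6n+m$.

The first $6n$ indices form $n$ *blocks* of six consecutive indices. In block $i$, the first three indices are the *branch* of the literal $x_i$, and the last three are the branch of $\neg x_i$. The last $m$ indices stand for the clauses. An *intended play* has three stages.

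1. For $i=1,\dots,n$, one branch $\{a,a+1,a+2\}$ of block $i$ is taken, in the order $a,\ a+2,\ a+1$. This makes the literal of that branch false.
2. One clause index is taken.
3. If possible, the first index of an untouched branch is taken, whose literal belongs to that clause.

A set is *valid* if it occurs during an intended play. The moves from a valid set to a valid set are exactly the intended ones. Branches have odd length, so the first player sets the existential variables. The second player sets the universal variables and picks the clause. The first player then needs a true literal in this clause. Hence the first player wins the intended game if and only if the formula is true.

It remains to choose $w$ and $A$ so that no other move is legal. Let $\sigma(R)\in\mathbb Z^k$ vanish outside $R$ and take the values $+1,-1,+1,\dots$ along $R$, so that $\operatorname{alt}(R)=\sigma(R)\cdot w$. Let $r_i\in\mathbb Z^k$ be $(1,-1,1,-1,1,-1)$ on block $i$ and zero elsewhere. The *code* of $R$ is the class of $\sigma(R)$ modulo the lattice generated by $r_1,\dots,r_n$. If $R$ meets a block in exactly one branch, replacing that branch with the other one preserves the code.

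**Claim 5.** *Let $R$ be obtained by adding one index to a valid set $R_0$. If $R$ has the same code as a valid set $R'$, then $R$ is valid.*

*Proof.* Write $\sigma(R)-\sigma(R')=\sum_i\mu_i r_i$. The sets $R$ and $R'$ contain the same clause indices. On block $i$, they are equal if $\mu_i$ is even, and complementary if $\mu_i$ is odd. Consider a block on which they are complementary. Number its indices $1,\dots,6$, and let $X$ be the part of $R'$ in it.

- Suppose $|X|\le1$. Then $R_0$ has at least four indices in this block, so it contains a clause index. So does $R'$, which forces $|X|\ge3$, a contradiction.
- Suppose $|X|=2$. Then $X$ is $\{1,3\}$ or $\{4,6\}$. On these two indices, $\sigma(R)$ vanishes, $\sigma(R')$ takes opposite nonzero values, and $r_i$ takes equal values. This is impossible.
- Suppose $|X|=4$. Then $X$ is $\{1,2,3,4\}$ or $\{1,4,5,6\}$, so $R$ meets the block in $\{5,6\}$ or $\{2,3\}$. Also $R'$, and hence $R$, contains a clause index. This index is not in $R_0$, which has fewer than three indices in the block. So it is the added index, and $R_0$ meets the block in $\{5,6\}$ or $\{2,3\}$. No valid set does.

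Thus $X$ is a branch, and $R$ meets the block in the other branch. Such replacements preserve validity. ◁

Represent each code by its unique member that vanishes on the last index of every block. Consider the valid sets and their extensions by one index. Up to replacing branches, each is obtained from the first branches of an initial run of blocks by changing at most two blocks and adding at most two clause indices. So their codes can be listed in polynomial time. Let $\Delta$ be the set of nonzero differences of these codes.

Go through the indices that are not last in a block, in increasing order. At index $j$, choose $w_j\in\{0,\dots,|\Delta|\}$ so that $d\cdot w\ne0$ for every $d\in\Delta$ whose last nonzero coordinate is $j$. This is possible because each such $d$ excludes at most one value. Then define the last weight of block $i$ by $r_i\cdot w=0$.

The weights are polynomially bounded. The number $\operatorname{alt}(R)$ depends only on the code of $R$, and distinct listed codes give distinct numbers. Let $A$ be the set of alternating sums of valid sets. By Claim 5, the legal moves from a valid set are exactly the intended ones. ∎

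### 3.2 Programs

Let $M$ be a power of two, to be fixed below. For $0\le c<M$, we extend $x\oplus c$ to all integers $x$: if $x=qM+r$ with $0\le r<M$, then $x\oplus c=qM+(r\oplus c)$.

A *program* is a sequence of instructions, executed from left to right on one integer $x$. Its behavior depends on a set $R\subseteq[k]$. The instructions are the following.

| Instruction | Effect |
|---|---|
| $\mathsf{inc}$, $\mathsf{dec}$, $\mathsf{nop}$ | replace $x$ with $x+1$, $x-1$, $x$, respectively |
| $\mathsf{xor}(c)$, for $c\in\{1,M-1\}$ | replace $x$ with $x\oplus c$ |
| $\mathsf{leaf}(i)$ | replace $x$ with $x\oplus1$ if $i\notin R$, and do nothing if $i\in R$ |

For fixed $R$, every instruction is a bijection of $\mathbb Z$ that commutes with adding $M$. A *run* is the sequence of successive values of $x$. It is determined by its first term, and also by its last term.

**Lemma 6.** *Given an instance of Alternating Sum, one can compute in polynomial time a polynomially bounded power of two $M$ and a program with $\lambda$ instructions, as follows. The number $\lambda+8$ is a power of two, and each $\mathsf{leaf}(i)$ occurs exactly once. For $R\subseteq[k]$, let $x_0,\dots,x_\lambda$ be the run with $x_0=8M$, and let $y_0,\dots,y_\lambda$ be the run with $y_\lambda=0$. Then:*

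1. *if $R$ is not allowed, $x_\lambda<0$;*
2. *if $R$ is allowed, $x_j-y_j\ge M$ for every $j$.*

*Proof.* The program consists of a reading part followed by a testing part.

**Reading.** The sequence $E=(\mathsf{xor}(1),\mathsf{inc})$ adds $2$ to even numbers and fixes odd numbers. Its inverse is $(\mathsf{dec},\mathsf{xor}(1))$. By repetition we obtain $E^w$ for any integer $w$. For $i=1,\dots,k$, the reading part executes
$$E^{w_i},\quad \mathsf{xor}(1),\quad \mathsf{leaf}(i),\quad E^{-w_i}.$$

If $i\notin R$, this is the identity. If $i\in R$, it adds $2w_i+1$ to an even number and subtracts $2w_i+1$ from an odd number, changing the parity in both cases. So the reading part increases every even number by
$$\gamma(R)=2\operatorname{alt}(R)+(|R|\bmod 2).$$

Let $W$ be the number of instructions in this part. Each changes $x$ by at most one, so $|\gamma(R)|\le W$. Let $M$ be the least power of two greater than $2W$. Call a residue modulo $M$ *good* if it contains an integer $\gamma$ with $|\gamma|\le W$ and $\lfloor\gamma/2\rfloor\in A$. The residue $0$ is good. The residue of $\gamma(R)$ is good if and only if $R$ is allowed.

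**Testing.** Let
$$J=(\mathsf{xor}(M-1),\ \mathsf{dec},\ \mathsf{xor}(M-1),\ \mathsf{dec}),$$
and apply it to $x=qM+r$ with $0\le r<M$.

- If $r\le M-2$, the quotient $q$ never changes. The residue becomes $M-1-r$, then $M-2-r$, then $r+1$, and finally $r$ again.
- If $r=M-1$, the successive values are $qM$, $qM-1$, $(q-1)M$, and $(q-1)M-1=x-2M$.

For every residue $\rho\in\{0,\dots,M-1\}$ that is not good, the testing part executes
$$\mathsf{inc}^{M-1-\rho},\quad J^5,\quad \mathsf{dec}^{M-1-\rho}.$$
This subtracts $10M$ from the numbers congruent to $\rho$. Every other number returns to its starting value, and stays at distance less than $2M$ from it on the way. Finally, we append $\mathsf{nop}$ instructions until $\lambda+8$ is a power of two.

If $R$ is not allowed, then $x_\lambda=8M+\gamma(R)-10M<0$.

Now suppose that $R$ is allowed. The run $x$ enters the testing part with a good residue, so $x_j>8M-W-2M>5M$ throughout. The testing part preserves residues, and the run $y$ leaves it at $0$. Since $0$ is good, $y$ also enters it at $0$. Hence $|y_j|<2M$ throughout, which proves the second item. ∎

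### 3.3 The reduction

**Theorem 1 (restated).** *The poset game is PSPACE-complete on posets of dimension at most two that become forests when one maximal element is deleted.*

*Proof.* We reduce from Alternating Sum. Take $M$ and the program from Lemma 6, and set
$$T=(\lambda+8)M.$$
This is a power of two.

**Construction.** Every instruction has the form $x\mapsto(x+a)\oplus c$ with $a\in\{-1,0,1\}$. Represent it by a *segment* of $M-a$ consecutive elements of a chain. Concatenating the segments in program order gives the *trunk* $h_1<h_2<\dots<h_L$. Directly above the last element of a segment, we attach:

- a new *side chain* with $c$ elements, if the instruction is $\mathsf{xor}(c)$;
- a single new element $\ell_i$, called an *input*, if the instruction is $\mathsf{leaf}(i)$.

An attachment at $h_j$ lies above $h_1,\dots,h_j$, and is incomparable with the rest of the trunk and with the other attachments. We call the resulting poset the *tree*.

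Next, add three disjoint chains: $B_1$ and $B_2$ with $T-1$ elements each, and $K$ with $T$ elements. So far we have a forest. Finally, add a maximal element $\tau$ above the trunk, the side chains, $B_1$, and $B_2$. It is incomparable with the inputs and with $K$. This defines the poset $P$, which can be built in polynomial time.

**Claim 7.** *The poset $P$ has dimension at most two.*

*Proof.* Let $S_j$ be the side chain at $h_j$, and let $I_j$ be the input at $h_j$. Either may be absent. Consider the following two lists, in which every chain is written in increasing order:
$$B_1,\ B_2,\ h_1,S_1,\ h_2,S_2,\ \dots,\ h_L,S_L,\ \tau,\ I_L,\dots,I_1,\ K;$$
$$K,\ h_1,I_1,\ h_2,I_2,\ \dots,\ h_L,I_L,\ S_L,\dots,S_1,\ B_2,\ B_1,\ \tau.$$
The element $h_i$ precedes an attachment at $h_j$ in both lists exactly when $i\le j$, and it never follows one in both. Distinct attachments appear in opposite orders. Each of $B_1,B_2,K$ appears in opposite orders with respect to the rest of the forest. Finally, $\tau$ is last in the second list, and in the first list it is followed by exactly the inputs and $K$. So $u<v$ in $P$ if and only if $u$ precedes $v$ in both lists. ◁

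To obtain a Chomp board, place each element on the square given by its ranks in the two lists, counted from $1$, and add the poisoned square.

For $R\subseteq[k]$, let $P_R$ be $P$ without the inputs $\ell_i$ for $i\in R$. Fix $R$. Let $c_i$ be the number of elements attached at $h_i$ in $P_R$, and define the bijection
$$f_i(x)=(x-1)\oplus c_i .$$
Let $v_i$ be the value of the subtree rooted at $h_i$, and set $v_{L+1}=0$. By Lemma 3, $v_i=1+(c_i\oplus v_{i+1})$, that is,
$$v_{i+1}=f_i(v_i).$$
Without $\tau$, the position has value $v_1\oplus T$, since $B_1$ and $B_2$ cancel. A move in the trunk or in a side chain removes $\tau$. So such a move wins exactly when it gives the tree the value $T$. We follow this target along the trunk by setting
$$t_1=T,\qquad t_{i+1}=f_i(t_i).$$

**Claim 8.** *If $R$ is not allowed, then $t_{L+1}<0$. If $R$ is allowed, then $t_i-v_i\ge M$ for every $i\in[L+1]$.*

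*Proof.* Composing the maps $f_i$ along one segment gives
$$x\mapsto (x-M+a)\oplus c=((x+a)\oplus c)-M .$$
This is the corresponding instruction, followed by subtracting $M$. We have $t_1=x_0+\lambda M$ and $v_{L+1}=y_\lambda$. Therefore, just after the first $j$ segments, the two sequences equal
$$x_j+(\lambda-j)M\qquad\text{and}\qquad y_j+(\lambda-j)M,$$
respectively. Inside a segment, both decrease by one at every step before the last, so their difference is unchanged. The claim follows from Lemma 6. ◁

**Claim 9.** *If $R$ is not allowed, then $P_R$ is an $\mathcal N$-position.*

*Proof.* We have $t_1>0$ and $t_{L+1}<0$. Since $t_i>0$ implies $t_{i+1}\ge0$, there is an $i\le L$ with $t_i=0$.

Play $h_i$. Let $u_1,\dots,u_{i-1}$ be the new values of the subtrees rooted at $h_1,\dots,h_{i-1}$, and set $u_i=0$. Then $u_{j+1}=f_j(u_j)$ for $j<i$. As $u_i=t_i$ and the maps $f_j$ are injective, $u_1=t_1=T$. The move is winning. ◁

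**Claim 10.** *If $R$ is allowed, then every move from $P_R$ that does not play an input is losing.*

*Proof.* By Claim 8, $v_1<T$. We consider each kind of move.

**The element $\tau$, or an element of $B_1$ or $B_2$, is played.** What remains is a forest. The chain $K$ has value $T$, and every other component has value less than $T$. Since $T$ is a power of two, the total value is nonzero.

**A trunk element $h_i$ is played.** If the tree now had value $T$, applying $f_1,\dots,f_{i-1}$ would give $t_i=0$. But $t_i\ge v_i+M>0$.

**The side chain at $h_i$ is shortened to $c'<c_i$ elements.** If the tree now had value $T$, the subtree at $h_i$ would have value $t_i$. Thus
$$v_{i+1}=(t_i-1)\oplus c',\qquad\text{while}\qquad t_{i+1}=(t_i-1)\oplus c_i .$$
Both $c'$ and $c_i$ are less than $M$. Hence $|t_{i+1}-v_{i+1}|<M$, contradicting Claim 8.

**The chain $K$ is shortened to $T'<T$ elements.** The element $\tau$ remains. Without it, the position has value $d=v_1\oplus T'<T$. If $d=0$, the opponent plays $\tau$. Otherwise, the opponent shortens $B_1$ to $(T-1)\oplus d<T-1$ elements, which also removes $\tau$. Either reply leaves a forest of value $0$. ◁

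By Claims 9 and 10, for an allowed set $R$, the position $P_R$ is an $\mathcal N$-position if and only if some $i\notin R$ makes $R\cup\{i\}$ allowed and $P_{R\cup\{i\}}$ a $\mathcal P$-position. This is the recursion that defines the winner of Alternating Sum. So $P=P_\emptyset$ has the same winner as the given instance, and Lemma 4 completes the proof. ∎

The cover graph of $P$ is a forest plus one vertex. Thus Theorem 1 also gives hardness for cover graphs of treewidth two.

## 4 Hardness at height two

We now consider posets divided into *low* and *high* elements, where every strict comparison puts a low element below a high one. The *signature* of such a poset is the pair consisting of the parities of its numbers of low and of high elements. We begin with the solvable case. Similar parity rules appear in [5].

**Lemma 11.** *Suppose that there are no high elements, or that some low element $p$ is below all of them. Then the poset is a $\mathcal P$-position if and only if its signature is (even, even).*

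*Proof.* Every move preserves the hypothesis and changes the signature. It remains to reach (even, even) from any other signature. If the number of low elements is odd, play $p$, or play any element if there are no high elements. If the signature is (even, odd), play a high element. ∎

**Theorem 2 (restated).** *The poset game is PSPACE-complete on posets of height two.*

*Proof.* We reduce from Pos CNF with variables $x_1,\dots,x_n$, at least one clause, and at most six variables per clause. By adding an unused variable if necessary, we may assume that True makes the $n$-th move.

**Construction.** The low elements are $p$, two elements $a_i,b_i$ for every variable $x_i$, and the *guards*. The guards are $z_0$ and two elements $z_C,z'_C$ for every clause $C$.

For each of the following sets, create a high element above exactly that set and $p$:

- $\{a_i,b_i\}$, for every $i\in[n]$;
- $\{z_0\}$;
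- $\{z\}\cup\{b_i: x_i\in I\}$, for every clause $C$, every $z\in\{z_C,z'_C\}$, and every nonempty $I\subseteq C$.

If needed, add an isolated low element, or a high element above $p$ alone, or both. We do this so that the signature is (even, odd) if True starts, and (odd, even) if False starts.

Finally, add a high element $\tau$ above exactly the guards. The poset has height two and polynomial size.

From now on, signatures ignore $\tau$. The *degree* of a low element is the number of high elements other than $\tau$ above it. Playing $\tau$ or a guard removes $\tau$, after which Lemma 11 applies.

While both $a_i$ and $b_i$ remain, playing either one is an *assignment*. Playing $a_i$ sets $x_i$ to true, and playing $b_i$ sets it to false. A position is *regular* if it is reached by assignments only. A clause is *falsified* if all its variables have been set to false. Regular positions have the following properties.

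- The high elements of the third kind come in pairs, one for $z_C$ and one for $z'_C$. So a remaining $a_i$ or $b_i$ has odd degree exactly when $x_i$ is unassigned.
- Consequently, every assignment flips both parities. True moves at signature (even, odd), and False moves at signature (odd, even).
- The guard $z_0$ has degree one. The guards of $C$ have degree $2^s-1$, where $s$ is the number of variables of $C$ not set to false. This degree is odd unless $C$ is falsified.

**Claim 12.** *In a regular position with True to move, every move other than an assignment loses.*

*Proof.* Playing $\tau$ leaves the signature (even, odd). Playing a guard leaves an odd number of low elements. Both moves lose by Lemma 11.

Playing another high element leaves (even, even), and False replies with $\tau$.

Playing $p$ leaves an odd number of low elements and no high element except $\tau$. False replies with $z_0$ and reaches (even, even).

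Every other move plays a low element of even degree and leaves (odd, odd). False replies with $z_0$, which still has degree one, and reaches (even, even). ◁

**Claim 13.** *Consider a regular position with False to move. If some clause is falsified, False wins. Otherwise, every move other than an assignment loses.*

*Proof.* If $C$ is falsified, then $z_C$ has degree zero. Playing it removes $\tau$ and leaves (even, even).

Otherwise, all guards have odd degree. Playing $\tau$ leaves (odd, even), and playing a guard leaves (even, odd). Both moves lose by Lemma 11.

Playing another high element leaves (odd, odd) and changes the degree of at most one guard. True replies with a guard that still has odd degree, and reaches (even, even).

Every other move plays a low element of even degree. This includes $p$, whose degree is the number of high elements other than $\tau$. The move leaves (even, even), and True replies with $\tau$. ◁

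Suppose that True wins the Pos CNF instance. She follows her strategy, sets her variables to true, and treats each assignment of her opponent as a claim. No clause is ever falsified. By Claim 13, False loses as soon as he plays anything other than an assignment. He must eventually do so, since True makes the last assignment.

Suppose instead that False wins the Pos CNF instance. He follows his strategy in the same way, setting his variables to false. By Claim 12, True loses unless she keeps making assignments. Some clause is then eventually falsified, and False wins on his next turn by Claim 13. ∎

**AI disclosure.** This paper, including its proofs, was produced by an AI model. The constructions have not been tested on a computer.
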